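\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}

\newcommand\FF{\mathbb{F}}
\newcommand\RR{\mathbb{R}}
\newcommand\ad{\mathrm{ad}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cM{\mathcal{M}}
\newcommand\al{\alpha}
\newcommand\bt{\beta}
\newcommand\lm{\lambda}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\renewcommand{\phi}{\varphi}

\title{Fusion laws and sum decompositions of axial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
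We determine which self-dual associative fusion laws force an axial algebra to decompose along its non-annihilating graph. In characteristic not two, they are those given by elementary abelian $2$-groups. For every other Seress law in this class, including each $\cM(\al,\bt)$, every finite distributive lattice is the lattice of ideals of an axial algebra with trivial radical.
\end{abstract}

\section{Introduction}

Axial algebras, defined by Hall, Rehren and Shpectorov \cite{hrs}, are commutative algebras generated by idempotents, called axes, whose eigenspaces multiply according to a fusion law $\cF$. The best known laws are the Jordan type laws $\cJ(\eta)$ and the Monster type laws $\cM(\al,\bt)$. The Griess algebra has law $\cM(\frac14,\frac1{32})$. All axes in this paper are primitive.

The structure theory was founded by Khasraw, M\textsuperscript{c}Inroy and Shpectorov \cite{kms}. They consider the \emph{non-annihilating graph} on the generating set $X$ of an axial algebra $A$, in which distinct axes are adjacent when their product is non-zero. Its connected components $X_i$ generate subalgebras $A_i$, which we call the \emph{components} of $A$. We say that $A$ is the \emph{sum of its components} if $A_iA_j=0$ for all $i\neq j$.

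The decomposition theorem of \cite{kms} gives this conclusion under two hypotheses. The law must be Seress, and all components but at most one must be \emph{slender}, that is, spanned by the products $x_1(x_2(\cdots x_k))$ of their axes. For $\cJ(\eta)$ no hypothesis is needed, by Hall, Segev and Shpectorov \cite[Theorem A]{hss}. It is conjectured in \cite{kms} that the same holds for $\cM(\frac14,\frac1{32})$. The question is raised more generally in \cite[Conjecture 3.16]{ms}, \cite[Question 9.5]{msz} and \cite[Problem 3.11]{gs}.

\begin{definition*}
A fusion law $\cF$ has the \emph{decomposition property} if every $\cF$-axial algebra is the sum of its components.
\end{definition*}

We ask which laws have this property. Call $\cF$ \emph{self-dual} if the relation $\nu\in\lm\star\mu$ is symmetric in all three variables and $0\in\lm\star\lm$ for $\lm\neq1$. Call it \emph{associative}, or \emph{single-valued}, if the table left after deleting the eigenvalue $1$ is associative, or has at most one entry in each cell. The laws $\cJ(\eta)$ and $\cM(\al,\bt)$ are self-dual and associative. Our main result is the following.

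\begin{theorem*}
Let $\cF$ be a self-dual fusion law over a field of characteristic not two. Suppose that $\cF$ is associative or has at most five elements. Then the following are equivalent.
\begin{enumerate}
\item $\cF$ has the decomposition property.
\item $\cF$ is Seress and every $\cF$-axial algebra is slender.
\item $\cF$ is single-valued.
\item $\cF$ is Seress and $\lm\star\lm\subseteq\{1,0\}$ for all $\lm\in\cF$.
\end{enumerate}
For associative $\cF$, they hold exactly when $\cF\setminus\{1\}$ is an elementary abelian $2$-group.
\end{theorem*}

So the answer does not depend on the values of the eigenvalues. In particular, the conjecture of \cite{kms} is false, and so is its analogue for every pair $(\al,\bt)$. The implications $3\Rightarrow2\Rightarrow1\Rightarrow4$ hold for all self-dual laws. We do not settle the non-associative laws which satisfy $4$ but not $3$.

Next, we measure how far an algebra can be from the sum of its components. Following Mamontov, Shpectorov and Zhelyabin \cite{msz}, an axis $a$ \emph{dominates} an axis $b$ if $b$ lies in the ideal generated by $a$. They ask whether domination is symmetric and whether the radical is the intersection of the maximal ideals \cite[Questions 9.3 and 9.1]{msz}. Both fail in a $2$-dimensional algebra considered by Peng \cite{peng}, whose law is not Seress. We show that, for any fixed law of Monster type, domination between components is arbitrary.

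\begin{theorem*}
Let $\cF$ be a self-dual law in characteristic not two with $\bt\star\bt\not\subseteq\{1,0\}$ for some $\bt\neq0$. For every preordered set $I$, there is an $\cF$-axial algebra with trivial radical whose components are indexed by $I$ and whose lattice of ideals is the lattice of down-sets of $I$.
\end{theorem*}

The same construction gives a converse to the decomposition theorem of \cite{kms} for prescribed components. For instance, take finite-dimensional real algebras of Monster type $(\al,\bt)$ with positive definite Frobenius forms and connected graphs. They annihilate one another in every algebra having them as components if and only if at most one of them is not slender (Theorem \ref{converse}).

Slenderness can, however, be traded for a condition on the whole algebra. An algebra is \emph{$m$-closed} if products of at most $m$ generating axes span it.

\begin{theorem*}
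A $7$-closed axial algebra with a Seress fusion law and a non-degenerate Frobenius form is the direct sum of its components. This fails for $8$-closed algebras, even for the law $\cM(\frac14,\frac1{32})$ and a positive definite form.
\end{theorem*}

Section \ref{sec:axial} fixes notation and quotes the results we need. The positive results are proved in Section \ref{sec:pos}. Section \ref{sec:nonseress} shows that the Seress condition is necessary. In Section \ref{sec:seed}, we build non-slender algebras for all $\al$ and $\bt$, and in Section \ref{sec:glue} we glue algebras together and find the ideals of the result. The classification is completed in Section \ref{sec:class}.

\section{Axial algebras}\label{sec:axial}

\subsection{Fusion laws}

A \emph{fusion law} over a field $\FF$ is a finite set $\cF\subseteq\FF$ with a commutative operation $\star\colon\cF\times\cF\to2^\cF$. We always assume that $1,0\in\cF$, that $1\star0=\emptyset$, and that $1\star\lm=\{\lm\}$ for $\lm\neq0$. The law is \emph{Seress} if $0\star\lm\subseteq\{\lm\}$ for all $\lm$. It \emph{contains} a law $\cH$ if $\cH\subseteq\cF$ and each product in $\cH$ is a subset of the same product in $\cF$.

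The laws $\cJ(\eta)=\{1,0,\eta\}$ and $\cM(\al,\bt)=\{1,0,\al,\bt\}$ have $0\star\lm=\{\lm\}$ for $\lm\neq1$. Their remaining products are $\eta\star\eta=\{1,0\}$ and
\[
\al\star\al=\{1,0\},\qquad \al\star\bt=\{\bt\},\qquad \bt\star\bt=\{1,0,\al\}.
\]
We also write $\cM(\bt,\bt)$ for the law on $\{1,0,\bt\}$ obtained by merging $\al$ with $\bt$, so that $\bt\star\bt=\{1,0,\bt\}$.

\begin{definition}
Put $\cF^\circ=\cF\setminus\{1\}$ and $\lm\circ\mu=(\lm\star\mu)\setminus\{1\}$ for $\lm,\mu\in\cF^\circ$. Extend $\circ$ to subsets by taking unions. The law $\cF$ is
\begin{enumerate}
\item \emph{self-dual} if the relation $\nu\in\lm\star\mu$ on $\cF$ is invariant under all permutations of $\lm,\mu,\nu$, and $0\in\lm\star\lm$ for all $\lm\in\cF^\circ$;
\item \emph{associative} if $\circ$ is associative;
\item \emph{single-valued} if $|\lm\circ\mu|\leq1$ for all $\lm,\mu\in\cF^\circ$;
\item \emph{cancellative} if $\lm\circ\mu$ and $\lm'\circ\mu$ are disjoint whenever $\lm\neq\lm'$.
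\end{enumerate}
\end{definition}

Permuting the three variables gives the following at once.

\begin{lemma}\label{selfdual}
Let $\cF$ be self-dual.
\begin{enumerate}
\item $\cF$ contains $\cJ(\eta)$ for every $\eta\in\cF\setminus\{1,0\}$, and $1\notin0\star\lm$ for all $\lm$.
\item If $\al\in\bt\star\bt$ with $\al,\bt\notin\{1,0\}$, then $\cF$ contains $\cM(\al,\bt)$.
\item If $\cF$ is single-valued, then it is Seress and cancellative. \qed
\end{enumerate}
\end{lemma}

\subsection{Axes, ideals and forms}

Let $A$ be a commutative algebra and $a\in A$. We denote by $A_\lm(a)$ the $\lm$-eigenspace of $\ad_a\colon u\mapsto au$, and by $A_\Lambda(a)$ the sum of these over $\lm\in\Lambda$. A non-zero idempotent $a$ is an \emph{$\cF$-axis} if
\[
A=A_\cF(a),\qquad A_1(a)=\FF a,\qquad A_\lm(a)A_\mu(a)\subseteq A_{\lm\star\mu}(a)\quad(\lm,\mu\in\cF).
\]
An \emph{$\cF$-axial algebra} $(A,X)$ is such an algebra with a generating set $X$ of $\cF$-axes. If $\cF$ contains $\cH$, then $\cH$-axial algebras are $\cF$-axial.

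Write $\phi_a(u)a$ for the projection of $u$ to $A_1(a)$. An ideal $K$ is $\ad_a$-invariant, so $a\in K$ if and only if $\phi_a(K)\neq0$. Hence there is a largest ideal disjoint from $X$, the \emph{radical} $R(A)$. A \emph{Frobenius form} is a symmetric bilinear form with $(uv,w)=(u,vw)$. Distinct eigenspaces of an axis are orthogonal with respect to it. If $(a,a)\neq0$ for all $a\in X$, then $R(A)$ is the radical of the form \cite[Section 4]{kms}.

Suppose that $\mathrm{char}\,\FF\neq2$ and $\eta\neq0,1$. The \emph{Matsuo algebra} $M_\eta(S_n)$ has the transpositions of $S_n$ as a basis of idempotents. Distinct transpositions $c,d$ have product $0$ if they commute and $\frac\eta2(c+d-c^d)$ otherwise. Each $d$ is a $\cJ(\eta)$-axis. Its $\eta$-eigenspace is spanned by the vectors $c-c^d$, and the sum of its other eigenspaces by the vectors $c+c^d$. The \emph{standard form}, for which $(u,v)$ is the sum of the coefficients of $uv$, is a Frobenius form. See \cite{jordan} for these facts.

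\subsection{The spine}

The following notions are from \cite{kms}. A \emph{quasi-ideal} of $(A,X)$ is a subspace invariant under $\ad_a$ for all $a\in X$. The \emph{spine} $Q(A)$ is the smallest quasi-ideal containing $X$, and $A$ is \emph{slender} if $Q(A)=A$. Products of at most three axes lie in the spine. The spine of a component $A_i$ is taken with respect to $X_i$.

\begin{theorem}[{\cite[Section 6]{kms}}]\label{kms}
If the fusion law is Seress, then $Q(A_i)A_j=0$ for distinct components $A_i$ and $A_j$. In particular, if at most one component is not slender, then $A$ is the sum of its components.
\end{theorem}

\section{Sum decompositions}\label{sec:pos}

In this section $\FF$ is arbitrary. Both proofs borrow a device from \cite{kms}: to establish a property of the spine, show that the elements which have it form a quasi-ideal.

\subsection{Cancellative fusion laws}

\begin{theorem}\label{cancel}
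Every axial algebra with a cancellative fusion law is slender. Hence cancellative Seress laws have the decomposition property.
\end{theorem}

\begin{proof}
Let $Q=Q(A)$ and $N=\{u\in Q: uQ\subseteq Q\}$, so that $X\subseteq N$. Take $u\in N$ and $a\in X$, and write $u=\sum u_\lm$ with $u_\lm\in A_\lm(a)$. As $Q$ is $\ad_a$-invariant, it contains each $u_\lm$ and is spanned by eigenvectors. Let $v\in Q\cap A_\mu(a)$. We claim that $u_\lm v\in Q$ for all $\lm$.

By primitivity, this holds if $\lm=1$ or $\mu=1$. So let $\mu\neq1$. Then $\sum_{\lm\neq1}u_\lm v=uv-u_1v\in Q$. Now $A/Q$ is the direct sum of the eigenspaces of $\ad_a$ for eigenvalues in $\cF^\circ$, and the image of $u_\lm v$ involves only the eigenvalues in $\lm\circ\mu$. These sets are pairwise disjoint, so each image is zero, as claimed.

Thus every $u_\lm$ lies in $N$, and so does $au$. Therefore $N$ is a quasi-ideal and $N=Q$. This makes $Q$ a subalgebra containing $X$, so $Q=A$. The last assertion follows from Theorem \ref{kms}.
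\end{proof}

\subsection{Algebras which are $7$-closed}

\begin{theorem}\label{seven}
Let $(A,X)$ be a $7$-closed axial algebra with a Seress fusion law and a non-degenerate Frobenius form. Then $A$ is the direct sum of its components.
\end{theorem}

\begin{proof}
Put $P_i=\sum_{a\in X_i}aA_i\subseteq A_i$. We first show that $Q(A_i)A_i\subseteq P_i$. Let $a\in X_i$ and let $u,v\in A_i$ be eigenvectors of $\ad_a$ with different eigenvalues. For $z\in A_0(a)$, the Seress condition gives $(uv,z)=(u,vz)=0$. The form is non-degenerate on $A_0(a)$, so $uv$ has zero projection to $A_0(a)$, whence $uv\in aA_i$. By linearity,
\[
(au)v-u(av)\in aA_i\qquad\text{for all }u,v\in A_i.
\]
So $\{u\in A_i:uA_i\subseteq P_i\}$ is a quasi-ideal of $A_i$. It contains $X_i$, and hence $Q(A_i)$.

Consider a product of at most seven axes. Whenever a subproduct is written as $uv$, one factor has length at most three. If axes from different components occur, then a shortest subproduct in which this happens lies in some $Q(A_i)A_j$ with $i\neq j$, and it vanishes by Theorem \ref{kms}. Otherwise the product lies in $X_i$ or in $Q(A_i)A_i$ for some $i$, and so in $P_i$. Therefore $A=\sum P_i$.

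An element annihilated by $X_k$ is orthogonal to $P_k$. In particular, only $0$ is annihilated by all of $X$. Take $u\in A_i$ and write $u=\sum p_k$ with $p_k\in P_k$. Recall that $X_kA_l=0$ for $k\neq l$. For $k\neq i$ and $b\in X_k$, we get $bp_k=bu=0$. So $Xp_k=0$ and $p_k=0$. Thus $A_i=P_i$, and distinct components are orthogonal. By non-degeneracy, $A=\bigoplus A_i$ as a vector space.

Finally, let $i\neq j$. Then $(A_iA_j,A_i)=(A_j,A_iA_i)=0$, and likewise $(A_iA_j,A_j)=0$. For $k\neq i,j$ and $b\in X_k$, the subalgebra $A_0(b)$ contains $A_iA_j$, so $A_iA_j$ is orthogonal to $P_k=A_k$. Hence $A_iA_j=0$.
\end{proof}

\section{Fusion laws which are not Seress}\label{sec:nonseress}

From now on, $\mathrm{char}\,\FF\neq2$.

\begin{proposition}\label{nonseress}
A self-dual law with the decomposition property is Seress.
\end{proposition}

\begin{proof}
Suppose that $\mu\in0\star\lm$ with $\mu\neq\lm$. Then $\lm,\mu\neq1$, and self-duality gives $\lm\in0\star\mu$ and $0\in\lm\star\mu$. By symmetry, we may assume that $\lm\neq0$. We construct an algebra which is not the sum of its components.

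First let $\mu=0$. Take two copies $K$ and $K'$ of $M_\lm(S_3)$, with bases $a,b,c$ and $a',b',c'$. Extend their products to $A=K\oplus K'\oplus\FF w$ by setting $cc'=w$ and all other new products of basis vectors to zero. (This is a central extension, compare \cite{kmp}.) Then
\[
A_0(a)=K_0(a)\oplus K'\oplus\FF w,\qquad A_\lm(a)=K_\lm(a).
\]
The law $\cJ(\lm)$ holds for $a$, except that $A_0(a)A_\lm(a)$ may involve $w$. This is allowed, as $0\in0\star\lm$. By symmetry, $\{a,b,a',b'\}$ is a generating set of $\cF$-axes. The components are $K$ and $K'$, and $KK'\neq0$.

Now let $\mu\neq0$. Let $K$ have basis $s$ and $a_i$, $i\in\mathbb{Z}/4\mathbb{Z}$. Put $d_i=\frac{(-1)^i}2(a_{i+1}-a_{i-1})$ and define
\begin{gather*}
a_i^2=a_i,\qquad a_ia_{i+2}=0,\qquad a_ia_{i+1}=(-1)^is,\\
a_is=(\lm+\mu)s-\lm\mu d_i,\qquad s^2=-\tfrac12\lm\mu(\lm+\mu)(a_0+a_1+a_2+a_3).
\end{gather*}
Take a second copy $K'$ and form $A=K\oplus K'\oplus\FF w$, where $ss'=w$, $a_iw=a_i'w=\lm w$, and the other new products of basis vectors are zero. Each of the maps $a_i\mapsto a_{i+1}$ and $a_i\mapsto a_{-i}$ extends to an automorphism which fixes $K'$ pointwise and negates $s$ and $w$. There is also an automorphism exchanging $K$ and $K'$. So all $a_i$ and $a_i'$ are axes provided $a_0$ is. Since $a_0d_0=s$, we find
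\[
A_0(a_0)=\la a_2,a_1+a_3\ra\oplus K',\quad A_\lm(a_0)=\la s-\mu d_0,w\ra,\quad A_\mu(a_0)=\la s-\lm d_0\ra.
\]
The first of these is a subalgebra. The automorphism $a_i\mapsto a_{-i}$ fixes $A_{\{1,0\}}(a_0)$ and negates $A_{\{\lm,\mu\}}(a_0)$. This gives every fusion rule except the one for $\lm\star\mu$. For that rule, note that $w(s-\lm d_0)=0$, $sd_0=\frac12\lm\mu(a_2-a_0)$ and $d_0^2=\frac14(a_1+a_3)$. So the coefficient of $a_0$ in $(s-\mu d_0)(s-\lm d_0)$ is zero, and $A_\lm(a_0)A_\mu(a_0)\subseteq A_0(a_0)$. Again the components are $K$ and $K'$, and $KK'\neq0$.
\end{proof}

\section{Non-slender algebras}\label{sec:seed}

Fix $\al,\bt\in\FF\setminus\{1,0\}$, possibly equal, and put $\kappa=\bt/\al$.

\subsection{An algebra of dimension $18$}

Let $M=M_\al(S_4)$, and name three of its basis vectors $a=(1\,2)$, $x=(1\,3)$ and $y=(2\,4)$. Conjugation by $x$ and $y$ gives automorphisms $\bar x$ and $\bar y$ of $M$. They generate a four-group, which we write additively as $E=\{0,\bar x,\bar y,\delta\}$. It fixes $x$ and $y$ and is regular on the set $Y=\{a^g:g\in E\}$ of the other transpositions. For $b=a^g$, put $\bar b=g$.

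Throughout this section, $b$ ranges over $Y$, $z$ over $\{x,y\}$, and $d$ over all six transpositions. In $M$ we have
\[
bz=\tfrac\al2(b+z-b^{\bar z}),\qquad bb^{\bar z}=\tfrac\al2(b+b^{\bar z}-z),\qquad bb^\delta=xy=0.
\]

Let $B=M_1\oplus M_2\oplus M_3$ as a vector space, where each $M_i=\{u_i:u\in M\}$ is a subalgebra isomorphic to $M$. For $\{i,j,k\}=\{1,2,3\}$ and $g,h\in E$, define
\begin{equation}\label{table}
\begin{aligned}
a^g_i\,a^h_j&=\tfrac\bt2(a^g_i+a^h_j-a^{g+h}_k),\\
b_i\,z_j&=\tfrac\bt2(b_i-b_i^{\bar z}+z_i+z_j-z_k),\\
z_i\,z_j&=\kappa(z_i+z_j-z_k),\\
x_i\,y_j&=0.
\end{aligned}
\end{equation}
The first three rules are modelled on the $9$-dimensional Majorana algebra for $S_4$ of Ivanov, Pasechnik, Seress and Shpectorov \cite{ipss}.

The permutations of the subscripts are automorphisms of $B$. So are the maps $u_i\mapsto u_i^{g_i}$, where $g_1+g_2+g_3=0$. Together they generate a group $G\cong E^2\rtimes S_3$, which is transitive on the set $X$ of the twelve vectors $b_i$. Let $e=a_1$ and let $\tau\in G$ exchange the subscripts $2$ and $3$.

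\begin{proposition}\label{base}
The elements of $X$ are $\cM(\al,\bt)$-axes of $B$. Moreover, $\ad_e$ acts as $\bt$ on the $(-1)$-eigenspace of $\tau$, and
\begin{equation}\label{proj}
\phi_e(d_1)=(a,d),\qquad \phi_e(d_2)=\phi_e(d_3)=\tfrac\bt2.
\end{equation}
\end{proposition}

\begin{proof}
By transitivity, it is enough to treat $e$. Let $B_\pm$ be the eigenspaces of $\tau$. Then $B_-$ is spanned by the vectors $d_2-d_3$, and \eqref{table} gives $e(d_2-d_3)=\bt(d_2-d_3)$. Also $B_+=M_1\oplus\widetilde M$, where $\widetilde M$ has the basis
\[
\tilde b=b_2+b_3,\qquad \tilde z=z_2+z_3-2\kappa z_1.
\]
Write $\tilde b^g=b^g_2+b^g_3$. Expanding by \eqref{table} and using $\kappa\al=\bt$, we obtain
\begin{align*}
d_1\tilde b&=\bt d_1+\tfrac\bt2(\tilde b-\tilde b^{\bar d}),\qquad d_1\tilde z=0,\\
\tilde b\,\tilde b&=(1+\bt)\tilde b-\bt a_1,\\
\tilde b\,\tilde b^\delta&=\tfrac\bt2(\tilde b+\tilde b^\delta)-\bt a_1^\delta,\\
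\tilde b\,\tilde b^{\bar z}&=\tfrac{\al+\bt}2(\tilde b+\tilde b^{\bar z})-\tfrac\al2\tilde z-\bt(a_1^{\bar z}+z_1),\\
\tilde b\,\tilde z&=(\tfrac{\al+\bt}2-\kappa\bt)(\tilde b-\tilde b^{\bar z})+(\tfrac\al2+\bt)\tilde z,\\
\tilde z\,\tilde z&=(1+2\kappa)\tilde z,\qquad \tilde x\,\tilde y=0.
\end{align*}
The $\cJ(\al)$-axis $e$ of $M_1$ splits $M_1$ into the $\{1,0\}$-part $U$ and the $\al$-part $L$, where
\[
U=\la a_1,\ a_1^\delta,\ a_1^{\bar x}+x_1,\ a_1^{\bar y}+y_1\ra,\qquad L=\la a_1^{\bar x}-x_1,\ a_1^{\bar y}-y_1\ra.
\]
Put $P=U\oplus\widetilde M$. The formulae above show that $P$ is a subalgebra. Since $\bar d=\bar z$ for $d=a^{\bar z}$, the first line shows that $\tilde b$ acts on $L$ as $\bt$ and $\tilde z$ as $0$. Together with the law in $M_1$, this gives $PL\subseteq L$ and $LL\subseteq P$.

For $u\in P$ we have $eu=\phi(u)e$, where $\phi$ is the linear map with
\[
\phi(a_1)=1,\quad\phi(a_1^\delta)=0,\quad\phi(a_1^{\bar z}+z_1)=\al,\quad\phi(\tilde b)=\bt,\quad\phi(\tilde z)=0.
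\]
We claim that $\phi$ is multiplicative. On $U$ this follows from the law $\cJ(\al)$. For products in $U\widetilde M$ it follows from the first line. On the next three lines, $\phi$ takes the values $(1+\bt)\bt-\bt$, $\bt^2$ and $(\al+\bt)\bt-\bt\al$, all equal to $\bt^2$. On the last two lines it vanishes. This proves the claim, and so $\ker\phi$ is a subalgebra.

Now $B=\FF e\oplus\ker\phi\oplus L\oplus B_-$, and $\ad_e$ acts on the summands as $1,0,\al,\bt$. We have checked the fusion rules among the first three summands. Those involving $B_-$ hold because $\tau$ is an automorphism. Finally, \eqref{proj} follows from the values of $\phi$, as $\phi_e$ vanishes on $L$ and $B_-$.
\end{proof}

\subsection{Seeds}

We now enlarge $B$ without enlarging its spine. Let $C=B\oplus\FF w$, where $G$ acts on $w$ by the sign character of $S_3$. Let $\theta$ be the symmetric bilinear form on $B$ with
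\[
\theta(x_i,y_{i+1})=1,\qquad\theta(x_i,y_{i-1})=-1
\]
(subscripts modulo $3$), and zero on all other pairs of basis vectors. Then $G$ also acts on $\theta$ by the sign character. Give $u,v\in B$ the new product $uv+\theta(u,v)w$.

\begin{lemma}\label{extend}
Extend this in any way to a $G$-invariant commutative product on $C$ with $cw=\bt w$ for all $c\in X$. Then $(C,X)$ is a $4$-closed $\cM(\al,\bt)$-axial algebra with spine $B$, and every proper ideal lies in $R(C)$.
\end{lemma}

\begin{proof}
As $\theta(X,B)=0$, the action of $X$ on $B$ is unchanged. The fixed space of $\tau$ is still $B_+$. Its product is unchanged too, since $\tau$ negates $\theta$ and so $\theta(B_+,B_+)=0$. On the $(-1)$-eigenspace $B_-\oplus\FF w$, the map $\ad_e$ acts as $\bt$. Hence $e$, and with it every element of $X$, is still an axis.

The subspace $B$ is a quasi-ideal spanned by products of at most two axes, so it is the spine. Since $w=x_1y_2$, the algebra is generated by $X$ and is $4$-closed. By \eqref{proj} and transitivity, an ideal which contains an element of $X\cap M_i$ contains $X\cap M_j$ for both $j\neq i$. It then contains all of $X$.
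\end{proof}

\begin{definition}
A \emph{seed} is a simple finite-dimensional $\cM(\al,\bt)$-axial algebra $S$ with connected non-annihilating graph, such that $S=Q(S)\oplus\FF w$ and $cw=\bt w$ for every generating axis $c$. We write $\omega(u)$ for the coefficient of $w$ in $u\in S$.
\end{definition}

\begin{proposition}\label{seed}
Seeds exist for all $\al,\bt\in\FF\setminus\{1,0\}$.
\end{proposition}

\begin{proof}
In Lemma \ref{extend}, take $x_iw=y_iw=0$ and $w^2=\sum_{c\in X}c-4(x_1+x_2+x_3)$. By \eqref{proj},
\[
\phi_e(w^2)=(1+\al+4\bt)-4(\tfrac\al2+\bt)=1-\al\neq0.
\]
Suppose that $u+tw\in R(C)$, with $u\in B$ and $t\in\FF$. Since $uw\in\FF w$, we have $0=\phi_e((u+tw)w)=t(1-\al)$. So $R(C)\subseteq B$. Now $S=C/R(C)$ is a simple axial algebra whose spine $B/R(C)$ is complemented by the image of $\FF w$. Axes from different $M_i$ have non-zero product in $S$ by \eqref{proj}, so the graph is connected.
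\end{proof}

\subsection{Frobenius form}

The next result is needed only to show that Theorem \ref{seven} is sharp.

\begin{proposition}\label{euclid}
For $\FF=\RR$ and $(\al,\bt)=(\frac14,\frac1{32})$, there is a $4$-closed seed of dimension $19$ with a positive definite Frobenius form such that $\omega(u)=(u,w)$.
\end{proposition}

\begin{proof}
We begin with the algebra $B$. Give each $M_i$ the standard form, and for $i\neq j$ put
\[
(b_i,d_j)=\tfrac\bt2,\qquad(z_i,z_j)=\kappa,\qquad(x_i,y_j)=0.
\]
This form is $G$-invariant. Its Gram matrix has diagonal entries $1$, and the other entries of a row are non-negative with sum $\frac{11}{16}$ or $\frac78$. So it is positive definite.

The $x_i$ and $y_i$ span an orthogonal direct sum of two copies of $M_{2\kappa}(S_3)$ with their standard forms. Hence it suffices to check the Frobenius identity on triples involving $e$. As $(e,\cdot)=\phi_e$, we must show that $(eu,v)=\phi_e(uv)$ for eigenvectors $u,v$ of $\ad_e$.

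We have $B_+\perp B_-$ and $e\perp\ker\phi$. Also $L\perp P$, because $(d_1,\tilde b)=\bt$ and $(d_1,\tilde z)=0$. So both sides vanish if the eigenvalues differ. They also vanish if both eigenvalues are $0$. If both are $1$ or both are $\al$, we are inside $M_1$.

There remain the vectors $u_2-u_3$ and $v_2-v_3$, for $u,v\in M$. Since $\phi_e((uv)_2)=\frac\bt2(u,v)$, the required identity reduces to
\[
\phi_e(u_2v_3)=\bt(u_2,v_3)-\tfrac\bt2(u,v).
\]
For the four rows of \eqref{table}, both sides equal $\frac\bt2(\bt-(a,a^{g+h}))$, $\frac\bt2(\bt-\frac\al2)$, $\kappa\bt-\frac\bt2$ and $0$, respectively. So the form is Frobenius on $B$.

Extend it to $C$ by making $w$ a unit vector orthogonal to $B$. Let $\rho\colon B\to\RR$ be linear, with value $\bt$ on $X$ and $0$ on the $z_i$. Define $\gamma\colon B\to B$ and $f\in B$ by $(\gamma(u),v)=\theta(u,v)$ and $(f,v)=\rho(v)$, and set
\[
uw=\rho(u)w+\gamma(u)\quad(u\in B),\qquad w^2=f.
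\]
This product is $G$-invariant and $\gamma(X)=0$, so Lemma \ref{extend} applies. For $u,v\in B$, we have $(uv,w)=\theta(u,v)=(uw,v)$ and $(uw,w)=(u,w^2)$. So the form is Frobenius on $C$. Therefore $R(C)=0$, and $C$ is a seed.
\end{proof}

\section{Gluing components}\label{sec:glue}

\subsection{A converse to the decomposition theorem}

Suppose that $0\star\lm=\{\lm\}$ for all $\lm\neq1$. Let $(A_i,X_i)$, $i\in I$, be $\cF$-axial algebras with connected non-annihilating graphs. Assume that
\begin{equation}\label{split}
A_i=Q(A_i)\oplus W_i\quad\text{for some quasi-ideal }W_i.
\end{equation}
If $A_i$ is finite-dimensional with a positive definite Frobenius form, we may take $W_i=Q(A_i)^\perp$. The projection $p_i\colon A_i\to W_i$ kills $X_i$ and commutes with $\ad_a$ for $a\in X_i$.

Given a graph $\Gamma$ on $I$, form the vector space
\[
A(\Gamma)=\bigoplus_{i\in I}A_i\ \oplus\bigoplus_{\text{edges }\{i,j\}}W_i\otimes W_j,
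\]
identifying $W_i\otimes W_j$ with $W_j\otimes W_i$. Keep the product on each $A_i$. For an edge $\{i,j\}$ and $u\in A_i$, $v\in A_j$, $r\in W_i$, $s\in W_j$, put
\[
uv=p_i(u)\otimes p_j(v),\qquad u(r\otimes s)=p_i(ur)\otimes s.
\]
All remaining products of summands are zero.

\begin{lemma}\label{glue}
$A(\Gamma)$ is an $\cF$-axial algebra with generating set $\bigcup X_i$ and components $A_i$.
\end{lemma}

\begin{proof}
Let $a\in X_i$, and let $Z$ be the sum of the summands which do not involve $i$. Then $\ad_a$ is zero on $Z$ and acts on $W_i\otimes W_j$ through the first factor. So it is semisimple with eigenvalues in $\cF$. As $a\notin W_i$, its $1$-eigenspace is $\FF a$.

Products of $A_i$ with $A_i$ or $W_i\otimes W_j$ obey the fusion law, since it holds in $A_i$ and $p_i$ preserves eigenspaces. Every other non-zero product of summands has a factor $v\in Z$. Now $Z$ is a subalgebra, and the defining formulae show that $\ad_v$ commutes with $\ad_a$. So $\ad_v$ preserves each eigenspace of $\ad_a$, and it kills $a$, as the law requires.

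Finally, $X_iX_j=0$ for $i\neq j$, and $A_iA_j=W_i\otimes W_j$ for each edge. This gives the claims on generation and components.
\end{proof}

\begin{theorem}\label{converse}
Let $\cF$ and the $A_i$ be as above, satisfying \eqref{split}. Every $\cF$-axial algebra with components $(A_i,X_i)$ is their sum if and only if at most one $A_i$ is not slender.
\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{kms}. If $W_i$ and $W_j$ are non-zero for some $i\neq j$, then $A_iA_j\neq0$ in $A(\Gamma)$ for the complete graph $\Gamma$.
\end{proof}

\subsection{Ideals}

Let $\preceq$ be a preorder (a reflexive and transitive relation) on a set $I$. A subset $D$ is a \emph{down-set} if $j\preceq i\in D$ implies $j\in D$.

Let $\Gamma$ join distinct comparable elements of $I$, and let each $A_i$ be a copy of a fixed seed, with $W_i=\FF w_i$. Write $w_{ij}=w_i\otimes w_j$. We modify the product of $A(\Gamma)$ as follows. For each ordered pair $(i,j)$ with $j\preceq i$ and $j\neq i$,
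\begin{equation}\label{extra}
\text{add }\ \omega(u)w_j\ \text{ to }\ uw_{ij}\ \ (u\in A_i),\qquad\text{and add }\ w_j^2\ \text{ to }\ w_{ij}^2.
\end{equation}
Call the resulting commutative algebra $A(I,\preceq)$.

\begin{theorem}\label{ideals}
$A=A(I,\preceq)$ is an $\cM(\al,\bt)$-axial algebra with components $A_i$. Its ideals are precisely the subspaces
\[
K_D=\bigoplus_{i\in D}A_i\ \oplus\ \la w_{ij}: \{i,j\}\text{ an edge meeting }D\ra,
\]
where $D$ is a down-set. In particular, $R(A)=0$, and $a\in X_i$ dominates $b\in X_j$ if and only if $j\preceq i$.
\end{theorem}

\begin{proof}
As $\omega$ vanishes on axes, \eqref{extra} does not alter their adjoint maps. By Lemma \ref{glue}, we need only check that the added terms obey the fusion law for an axis $a$.

If $a\in X_i$, then $w_{ij}\in A_\bt(a)$, and $\omega$ vanishes on the eigenvectors in $A_i$ with eigenvalue other than $\bt$. So both terms are added to products of $\bt$-eigenvectors, and both lie in $A_0(a)$. If $a\in X_j$, the first term lies in $A_\bt(a)$ and is added to a product in $A_0(a)A_\bt(a)$. The second lies in $A_{\bt\star\bt}(a)$, as it should. For any other axis, all the vectors involved are in $A_0(a)$. The products $A_iA_j$ are unchanged, so the axes generate $A$ and the components are the $A_i$.

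Let $D$ be a down-set. Clearly $K_D$ is an ideal of $A(\Gamma)$. If one of the factors in \eqref{extra} is a non-zero element of $K_D$, then $\{i,j\}$ meets $D$. So $j\in D$ and the added term lies in $K_D$. Thus $K_D$ is an ideal of $A$.

Conversely, let $K$ be an ideal and $D=\{i:K\cap A_i\neq0\}$. Seeds are simple, so $A_i\subseteq K$ for $i\in D$. If $j\preceq i$ and $j\neq i$, then $w_iw_{ij}\in w_j+\FF w_{ij}$. Hence
\begin{equation}\label{down}
w_{ij}\in K\text{ and }j\preceq i\quad\Longrightarrow\quad j\in D.
\end{equation}
Since $w_{ij}=w_iw_j$, it follows that $D$ is a down-set and $K_D\subseteq K$.

Take $u\in K$ with zero projection to each summand of $K_D$. We show that $u=0$. For an edge $\{i,j\}$ and axes $a\in X_i$, $b\in X_j$, the element $a(bu)\in K$ is $\bt^2$ times the projection of $u$ to $\FF w_{ij}$. If this were non-zero, the edge would meet $D$ by \eqref{down}, contrary to the choice of $u$. So $u=\sum_{i\notin D}u_i$ with $u_i\in A_i$.

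For $i\notin D$ and $a\in X_i$, we have $au_i=au\in K\cap A_i=0$. As $\omega(au_i)=\bt\omega(u_i)$, every $u_i$ lies in $Q(A_i)$, and so annihilates the other components. Therefore $A_iu_i=A_iu\subseteq K\cap A_i=0$. A simple axial algebra has zero annihilator, so $u_i=0$. This proves that $K=K_D$.
\end{proof}

By Lemma \ref{selfdual} and Proposition \ref{seed}, this gives the second theorem of the introduction. Recall that the \emph{Jacobson radical} of \cite{msz} is the intersection of the maximal ideals.

\begin{corollary}\label{wild}
For all $\al,\bt\in\FF\setminus\{1,0\}$, the finite-dimensional $\cM(\al,\bt)$-axial algebras with trivial radical include:
\begin{enumerate}
\item algebras with any prescribed finite distributive lattice of ideals;
\item algebras with non-zero Jacobson radical and non-symmetric domination;
\item simple algebras with any finite number $n\geq1$ of components, no two of which annihilate each other.
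\end{enumerate}
\end{corollary}

\begin{proof}
By Birkhoff's representation theorem, a finite distributive lattice is the lattice of down-sets of a finite poset. For the second part, take a chain with two elements. For the third, let $j\preceq i$ for all $i,j$.
\end{proof}

\begin{corollary}
There is a simple $8$-closed real $\cM(\frac14,\frac1{32})$-axial algebra of dimension $39$ with a positive definite Frobenius form and two components. So the bound in Theorem \ref{seven} is best possible.
\end{corollary}

\begin{proof}
Use the seed of Proposition \ref{euclid} and $I=\{1,2\}$, with $1\preceq2\preceq1$. The algebra $A_1\oplus A_2\oplus\RR w_{12}$ is simple, and it is $8$-closed because $w_{12}=w_1w_2$. Make the three summands orthogonal, with $(w_{12},w_{12})=1$. Apart from triples inside one component, the trilinear form $(rs,t)$ can be non-zero on only two kinds of triples from the summands. On $u\in A_1$, $v\in A_2$, $w_{12}$, taken in any order, its value is $\omega(u)\omega(v)$. On $u\in A_i$, $w_{12}$, $w_{12}$, taken in any order, its value is $\omega(uw_i)=(u,w_i^2)$. So the form is Frobenius.
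\end{proof}

Here $(w_1^2,w_2^2)=0<(w_1w_2,w_1w_2)$, so Norton's inequality fails and this is not a Majorana algebra.

\section{The classification}\label{sec:class}

\begin{theorem}\label{main}
Let $\cF$ be a self-dual fusion law over a field of characteristic not two. Consider the following statements.
\begin{enumerate}
\item $\cF$ has the decomposition property.
\item $\cF$ is Seress and every $\cF$-axial algebra is slender.
\item $\cF$ is single-valued.
\item $\cF$ is Seress and $\lm\star\lm\subseteq\{1,0\}$ for all $\lm\in\cF$.
\end{enumerate}
Then $3\Rightarrow2\Rightarrow1\Rightarrow4$. If $\cF$ is associative or $|\cF|\leq5$, all four are equivalent. If $\cF$ is associative, they hold if and only if $(\cF^\circ,\circ)$ is an elementary abelian $2$-group.
\end{theorem}

\begin{proof}
Lemma \ref{selfdual} and Theorem \ref{cancel} give $3\Rightarrow2$, and Theorem \ref{kms} gives $2\Rightarrow1$. Assume $1$. Then $\cF$ is Seress by Proposition \ref{nonseress}. Suppose that $\al\in\bt\star\bt$ with $\al\notin\{1,0\}$. Then $\bt\notin\{1,0\}$, so $\cF$ contains $\cM(\al,\bt)$, contradicting the third part of Corollary \ref{wild}. Hence $1\Rightarrow4$.

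Now assume $4$, and suppose that $\lm\circ\mu$ contains distinct elements $\nu$ and $\nu'$. Then $\lm$ and $\mu$ are distinct and non-zero. By self-duality, $\nu=0$ would give $\mu\in0\star\lm$, while $\nu=\lm$ would give $\mu\in\lm\star\lm$. Both are impossible. Likewise $\nu\neq\mu$, and the same applies to $\nu'$. So $1,0,\lm,\mu,\nu,\nu'$ are distinct and $|\cF|\geq6$. Moreover $\lm\in\nu\circ\mu$, so that
\[
\nu'\in(\nu\circ\mu)\circ\mu,\qquad\text{whereas}\qquad\nu\circ(\mu\circ\mu)=\nu\circ0=\{\nu\}.
\]
Thus $\cF$ is not associative. This proves $4\Rightarrow3$ in the two stated cases.

Finally, let $\cF$ be associative and single-valued. Then $0$ is an identity for $\circ$ and $\lm\circ\lm=\{0\}$. No product is empty, since $\lm\circ(\lm\circ\mu)=\{\mu\}$. So $\cF^\circ$ is an elementary abelian $2$-group. The converse is clear.
\end{proof}

The restriction on the characteristic is necessary. In characteristic two, let $a\neq b$ be $\cM(\al,\bt)$-axes with $\al\neq\bt$, and decompose $b=\sum b_\lm$ with respect to $a$. Then $b=b^2=\sum b_\lm^2$ forces first $b_\bt=0$ and then $b_\al=0$. So $ab\in\FF a$ and, by symmetry, $ab\in\FF a\cap\FF b=0$. Hence a law of Monster type has the decomposition property if and only if the characteristic is two.

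One family separates Theorem \ref{main} from a classification of all self-dual laws. By its proof, any undecided law contains, for some distinct $\lm,\mu,\nu,\nu'\notin\{1,0\}$, the smallest self-dual law on $\{1,0,\lm,\mu,\nu,\nu'\}$ with $\lm\star\mu=\{\nu,\nu'\}$. Statements $1$ and $3$ are therefore equivalent for all self-dual laws exactly when none of these six-element laws has the decomposition property. We do not know whether this is so.

\begin{thebibliography}{99}

\bibitem{gs} I.~Gorshkov and S.~Shpectorov, Axial algebras: questions and conjectures, arXiv:2606.30048.

\bibitem{hrs} J.I.~Hall, F.~Rehren and S.~Shpectorov, Universal axial algebras and a theorem of Sakuma, \emph{J. Algebra} \textbf{421} (2015), 394--424.

\bibitem{jordan} J.I.~Hall, F.~Rehren and S.~Shpectorov, Primitive axial algebras of Jordan type, \emph{J. Algebra} \textbf{437} (2015), 79--115.

\bibitem{hss} J.I.~Hall, Y.~Segev and S.~Shpectorov, Miyamoto involutions in axial algebras of Jordan type half, \emph{Israel J. Math.} \textbf{223} (2018), 261--308.

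\bibitem{ipss} A.A.~Ivanov, D.V.~Pasechnik, \'A.~Seress and S.~Shpectorov, Majorana representations of the symmetric group of degree 4, \emph{J. Algebra} \textbf{324} (2010), 2432--2463.

\bibitem{kmp} I.~Kaygorodov, C.~Mart\'{\i}n Gonz\'alez and P.~P\'aez-Guill\'an, Central extensions of axial algebras, \emph{J. Algebra} \textbf{662} (2025), 797--831.

\bibitem{kms} S.M.S.~Khasraw, J.~M\textsuperscript{c}Inroy and S.~Shpectorov, On the structure of axial algebras, \emph{Trans. Amer. Math. Soc.} \textbf{373} (2020), 2135--2156; arXiv:1809.10132.

\bibitem{msz} A.~Mamontov, S.~Shpectorov and V.~Zhelyabin, Radicals in primitive axial algebras, arXiv:2602.11984.

\bibitem{ms} J.~M\textsuperscript{c}Inroy and S.~Shpectorov, Axial algebras of Jordan and Monster type, arXiv:2209.08043.

\bibitem{peng} B.~Peng, A two-dimensional counterexample to radical equality in primitive axial algebras, arXiv:2608.28653.

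\end{thebibliography}
\end{document}
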